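# A residue proof of the twisted Landau–Gonek formula, with a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durkan, Hughes and Pearce-Crump state a formula for $\sum_{T<\gamma\le 2T}\chi(\rho)X^\rho$, uniform in $X$ and $T$, and derive it by stationary phase. As printed, the formula is false when an endpoint of its sum is close to a small prime. We give a short proof of a corrected formula for all $X\ge1$ and $T\ge2$. The main terms arise as residues of $1/\log y$ in Hankel's integral, and all errors are bounded by taking absolute values. The printed formula follows except near prime powers in an intermediate range of $X$, and it fails at every scale inside that range.

## 1. Introduction

Write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$, and define $\chi$ by $\zeta(s)=\chi(s)\zeta(1-s)$. Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta$, with multiplicity. Put

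$$S(X,T)=\sum_{T<\gamma\le2T}\chi(\rho)X^\rho ,$$

$$M(X,T)=\begin{cases}
\displaystyle -X\sum_{T/(2\pi X)<n\le T/(\pi X)}\Lambda(n)e(Xn), & X\le \dfrac T{2\pi},\\[3ex]
X(\log X)\,e(X), & \dfrac T{2\pi}<X\le \dfrac T\pi,\\[2ex]
\displaystyle -X\sum_{\pi X/T\le n<2\pi X/T}\frac{\Lambda(n)}n\, e(X/n), & X>\dfrac T\pi .
\end{cases}$$

### Previous results

Landau [L] evaluated $\sum X^\rho$, and Gonek [G2] made his formula uniform in $X$. For fixed $X$, the formula $S=M+O_X(T^{1/2}\log^2T)$ appears in an equivalent form in Banks [B]. The main theorem of Durkan, Hughes and Pearce-Crump [DHP, Theorem 5] asserts that

$$S(X,T)=M(X,T)+O(E) \tag{1}$$

uniformly for $X\ge1$ and $T>1$, where

$$E=T^{1/2}\log^2T+\frac{X^{1+1/\log T}\log^2T}{T^{1/2}}
+\frac{T^{3/2}\log T}{|T-2\pi X|+T^{1/2}}+\frac{T^{3/2}\log T}{|T-\pi X|+T^{1/2}} .$$

Theirs is the only treatment of the full range that I know.

### The statement needs a correction

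Formula (1) cannot be proved as printed, because it is false. Fix a large $T$ and let $X$ increase through $T/(6\pi)$. The term $n=3$ enters $M$, and the term $n=6$, which is zero, leaves. So $M$ jumps by an amount of modulus $X\log3\asymp T$. But $S$ is continuous in $X$, and $E\ll T^{1/2}\log^2T$ near this point.

The gap is in Lemmas 8 and 10 of [DHP]. There a sum over $n$ is replaced by an integral, although the summand has a peak whose width can be much less than $1$. The integer nearest the peak must be kept separately, as in Gonek's formula [G2].

### Results

Put

$$B=T^{1/2}+XT^{-1/2},\qquad L=\log(2XT),\qquad \ell(1)=\log X,\qquad \ell(n)=\Lambda(n)\quad(n\ge2).$$

For $U\in\{T,2T\}$ put

$$N_U=\max\Big(\frac U{2\pi X},\frac{2\pi X}U\Big),\qquad
R_U=\frac{B\,\ell(n_U)}{|n_U-N_U|+N_UT^{-1/2}},$$

where $n_U$ is an integer nearest to $N_U$. In the first and third cases of $M$, the numbers $N_T$ and $N_{2T}$ are the endpoints of the range of summation.

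**Theorem 1.** *Uniformly for $X\ge1$ and $T\ge2$,*

$$S(X,T)=M(X,T)+O\big(BL\log T+R_T+R_{2T}\big).$$

The term $BL\log T$ is bounded by a constant times the first two terms of $E$, and it is smaller for very large $X$. When $n_U=1$, the term $R_U$ corresponds to one of the last two terms of $E$. The correction is that prime powers $n_U$ need such a term too.

**Corollary 2.** *Formula (1) holds exactly as printed, uniformly for those $X\ge1$ and $T\ge2$ that satisfy at least one of the following:*

* *(a) $X\le T^{1/2}\log T$ or $X\ge T^{3/2}/\log T$;*
* *(b) $T/(2\pi)<X\le T/\pi$;*
* *(c) neither $N_T$ nor $N_{2T}$ is within $1/\log T$ of a prime power.*

The next result shows that $R_T$ has the right size at the jumps, and that neither range in (a) can be enlarged by an unbounded factor.

**Proposition 3.** *Let $p$ be an odd prime, let $T>2\pi p$, and let $X_0$ be $T/(2\pi p)$ or $Tp/(2\pi)$. Then, with $R_T$ and $E$ evaluated at $X_0$,*

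$$\limsup_{X\to X_0}|S(X,T)-M(X,T)|\gg R_T\asymp \frac{T^{1/2}\log p}{p\log^2T}\,E .$$

*In particular, (1) fails near $X_0$ whenever $p=o(T^{1/2}/\log T)$.*

### What is simpler

Like [DHP], we start from Landau's rectangle. The argument of [DHP] then uses the phase in Stirling's formula, Gonek's stationary phase lemma [G1, Lemma 2], its logarithmically weighted version [G1, Lemma 3], and an asymptotic formula for $\chi'/\chi$. It analyses three vertical integrals separately.

We need none of those four inputs.

1. Hankel's formula writes $\chi(s)r^{s-1}$ as a superposition of powers $y^{-s}$, up to an exponentially small error. These powers can be integrated exactly in $s$, and the main term is then one residue. This proves the form of Gonek's lemma that we need, for all $r>0$ at once, without evaluating a saddle-point contribution.
2. Apart from an exact derivative, the term $-\chi'/\chi$ is the constant $\log X$. The middle case of $M$ thus becomes the term $n=1$ of a Dirichlet series and needs no argument of its own.
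3. By the symmetry $n\leftrightarrow1/n$, a single sum controls the errors from both vertical sides.

The device in the first point is classical in the theory of special functions. It underlies Ramanujan's identity for the Volterra function (see [GM]), and a similar one appears in Temme's work on the incomplete gamma function [Te].

Sections 2 and 3 are the complete proof of Theorem 1. Section 4 only compares that theorem with (1).

### Standard facts used

Besides Cauchy's theorem and the Dirichlet series for $\zeta'/\zeta$, we use three textbook facts.

**(F1)** We have $\chi(s)=(2\pi)^s/\big(2\Gamma(s)\cos(\pi s/2)\big)$, and $\chi(s)\ll t^{1/2-\sigma}$ for $-1\le\sigma\le2$, $t\ge2$ [Ti, §§2.1, 4.12].

**(F2)** For $U\ge2$ there are $O(\log U)$ zeros with $U\le\gamma\le U+1$. There is also a $U'\in[U,U+1]$ such that $(\zeta'/\zeta)(\sigma+iU')\ll\log^2U$ for $-1\le\sigma\le2$ [MV, Theorem 10.13 and Lemma 12.2].

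**(F3)** Hankel's formula states that $1/\Gamma(s)=\frac1{2\pi i}\int e^ww^{-s}\,dw$, along a path that winds positively round the negative real axis [WW, §12.22]. By Cauchy's theorem, the ends of the path may be taken in the directions $\arg w=\pm3\pi/4$.

## 2. The main term is a residue

Fix $T\ge2$. For $r,z>0$ define

$$I_\sigma(r)=\frac1{2\pi i}\int_{\sigma+iT}^{\sigma+2iT}\chi(s)r^{s-1}\,ds,\qquad
D(z)=1+\frac1{|\log z|+T^{-1/2}} .$$

**Lemma.** *Uniformly for $r>0$, $T\ge 2$ and $-1\le\sigma\le2$,*

$$I_\sigma(r)=e(r)\,\mathbf 1_{T<2\pi r\le2T}+O\Big(T^{1/2-\sigma}r^{\sigma-1}\sum_{U\in\{T,2T\}}D(2\pi r/U)\Big).$$

*Proof.* Cut the plane along the positive imaginary axis, and take arguments in $(-3\pi/2,\pi/2)$. Let $C$ be the V-shaped path

$$u=x+i(|x|-1),\qquad -\infty<x<\infty,$$

which passes through $-1$, $-i$ and $1$. Substitute $w=2\pi iry$ in (F3) and use (F1). For every $\lambda>0$ this gives

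$$\int_{\lambda C}e(ry)\,y^{-s}\,dy=\frac{(2\pi)^se^{i\pi s/2}}{\Gamma(s)}\,r^{s-1}=(1+e^{i\pi s})\chi(s)r^{s-1}.$$

The factor $e(ry)$ decays exponentially along $\lambda C$, so we may integrate in $s$ under the integral sign. Since $|e^{i\pi s}|=e^{-\pi t}$, we obtain, for $\lambda\ne1$,

$$I_\sigma(r)=K_T(\lambda)-K_{2T}(\lambda)+O(T^{1/2-\sigma}r^{\sigma-1}),\qquad
K_U(\lambda)=\frac1{2\pi i}\int_{\lambda C}\frac{e(ry)\,y^{-\sigma-iU}}{\log y}\,dy .$$

*The residue.* The only pole of the last integrand is $y=1$, and its residue is $e(r)$. The pole lies above $\lambda C$ exactly when $\lambda>1$. Hence $K_U(\lambda)-e(r)\mathbf 1_{\lambda>1}$ does not depend on $\lambda$.

For each $U\in\{T,2T\}$ choose

$$\lambda_U=\frac V{2\pi r},\qquad V=U\exp(\pm T^{-1/2}),$$

with the plus sign if $2\pi r\le U$ and the minus sign otherwise. Then $\lambda_U>1$ exactly when $2\pi r\le U$. Therefore

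$$K_T(\lambda)-K_{2T}(\lambda)=e(r)\,\mathbf 1_{T<2\pi r\le2T}+K_T(\lambda_T)-K_{2T}(\lambda_{2T}).$$

*The remainder.* We bound $K_U(\lambda_U)$ by taking absolute values. The path $\lambda_UC$ is at distance at least $|\lambda_U-1|/\sqrt2$ from $1$. So on this path

$$\frac1{|\log y|}\ll1+\frac1{|y-1|}\ll1+\frac1{|\log\lambda_U|}=D(2\pi r/U).$$

Put $y=\lambda_Uu$, $\theta=\arg u$ and $h=\operatorname{Im}u-\theta$. Since $|e^{iVu}u^{-iU}|=e^{-Vh+(U-V)\theta}$, we have

$$K_U(\lambda_U)\ll\lambda_U^{1-\sigma}D(2\pi r/U)\int_{-\infty}^\infty e^{-Vh+(U-V)\theta}\,|u|^{-\sigma}\,dx. \tag{2}$$

As functions of $x$, both $\theta$ and $h$ vanish at $1$, and $\theta'=|u|^{-2}\le2$. Thus $h'=2x(x-1)/|u|^2$ for $x>0$, and $h'<-1$ for $x<0$. So $h$ is positive for $x\neq1$, with $h''(1)=2$ and $h\sim|x|$ at infinity. As $\theta$ is bounded, it follows that

$$h\gg\min\big(|x-1|^2,\,|x-1|\big)\gg\theta^2 .$$

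Now $V\asymp T$ and $|U-V|\ll V^{1/2}$. Hence $|(U-V)\theta|\ll(Vh)^{1/2}$, and the exponent in (2) is at most $-Vh/2+O(1)$. Also $|u|^{-\sigma}\ll1+|x-1|$. For some absolute $c>0$, the integral in (2) is therefore

$$\ll\int_0^\infty\big(e^{-cTv^2}+e^{-cTv}\big)(1+v)\,dv\ll T^{-1/2}.$$

Since $\lambda_U\asymp T/r$, the lemma follows. ∎

## 3. Proof of Theorem 1

Put $\delta=1/L<1$, $F(s)=\chi(s)X^s$ and $P(s)=-\zeta'(s)/\zeta(s)$. Since $(X/T)^{\pm\delta}\ll1$, fact (F1) gives

$$F(s)\ll T^{1/2}(X/T)^\sigma\ll B\qquad(-\delta\le\sigma\le1+\delta,\quad T\le t\le2T+1).$$

On the line $\sigma=1+\delta$ we have $P(s)=\sum\Lambda(n)n^{-s}$ and $|P(s)|\le P(1+\delta)\ll L$.

**The rectangle.** Integrate $\frac1{2\pi i}F\,\zeta'/\zeta$ round the rectangle with vertical sides $\sigma=-\delta$ and $\sigma=1+\delta$, and with horizontal sides at the heights $T'$ and $(2T)'$ given by (F2). The result is $S+O(B\log T)$. The horizontal sides contribute $O(B\log^2T)$.

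On the left side, the functional equation gives

$$-\frac{\zeta'}\zeta(s)F(s)=\big(\log X-P(1-s)\big)F(s)-F'(s),$$

and $F'$ integrates to $O(B)$. The remaining integrands on both vertical sides are $O(BL)$. So we may change the heights back to $T$ and $2T$ at a cost of $O(BL)$. Integrating the absolutely convergent series term by term, we get

$$S=X(\log X)\,I_{-\delta}(X)-X\sum_{n\ge2}\Lambda(n)I_{-\delta}(Xn)-X\sum_{n\ge2}\frac{\Lambda(n)}nI_{1+\delta}(X/n)+O(BL\log T). \tag{3}$$

**The main terms.** Apply the lemma to each term of (3). A main term occurs when $X$, $Xn$ or $X/n$, respectively, lies in $(T/(2\pi),\,T/\pi]$. Since $n\ge2$, the second possibility requires $X\le T/(2\pi)$, and the third requires $X>T/\pi$. So the main terms add up to exactly $M(X,T)$.

**The errors.** We have $|\log(2\pi X/U)|=\log N_U$. The triangle inequality therefore gives $D(2\pi Xn^{\pm1}/U)\le D(n/N_U)$ for all $n\ge1$. So the errors from the lemma contribute to (3) a total of

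$$\ll B\sum_{U\in\{T,2T\}}\ \sum_{n\ge1}\frac{\ell(n)}{n^{1+\delta}}\,D(n/N_U).$$

Fix $U$ and write $N=N_U$. For $n$ outside $[N/2,2N]$ we have $D(n/N)\ll1$. For $n$ inside this interval we have $n|\log(n/N)|\asymp|n-N|$. Since $\sum\ell(n)n^{-1-\delta}\ll L$, the inner sum is

$$\ll L+\sum_{N/2\le n\le2N}\frac{\ell(n)}{|n-N|+NT^{-1/2}} .$$

The term $n=n_U$ equals $R_U/B$. Every other term has $|n-N|\ge1/2$. Also $\ell(n)\ll L$ throughout, because $N\le2XT$. The other terms therefore contribute

$$\ll L\int_0^N\frac{dv}{v+NT^{-1/2}}=L\log(1+T^{1/2})\ll L\log T .$$

This proves Theorem 1. ∎

## 4. Comparison with the printed statement

**Proof of Corollary 2.** If $X\le T$, then $BL\log T\ll T^{1/2}\log^2T$. If $X>T$, then $B\ll XT^{-1/2}$ and

$$L\ll\Big(1+\frac{\log X}{\log T}\Big)\log T\le X^{1/\log T}\log T .$$

So $BL\log T\ll E$ in all cases. It remains to show that $R_U\ll E$.

Under (a) we have $N_UT^{-1/2}\gg1/\log T$, and so $R_U\ll BL\log T$. The same bound holds under (c) if $n_U\ge2$, since then either $\ell(n_U)=0$ or $|n_U-N_U|\ge1/\log T$.

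Under (b) we have $N_U\le2$. Thus only two cases are left.

* If $n_U=1$, then $|1-N_U|\asymp|U-2\pi X|/T$.
* If (b) holds and $n_U=2$, we use $2-N_T=2(T-\pi X)/T$ and $2-N_{2T}=(2\pi X-T)/(\pi X)$.

In both cases $X\asymp T$, and $|n_U-N_U|$ is comparable to $|T-2\pi X|/T$ or to $|T-\pi X|/T$. Hence $R_U$ is bounded by a constant times one of the last two terms of $E$. ∎

**Proof of Proposition 3.** At $X_0$, one endpoint of the sum in $M$ is $N_T=p$. The other is $2p$ or $p/2$, and neither is a prime power. So exactly one non-zero term enters or leaves $M$ as $X$ passes $X_0$. Its modulus is $X_0\log p$ for the first choice of $X_0$, and $X_0(\log p)/p$ for the second. In both cases this is

$$\asymp BT^{1/2}\,\frac{\log p}p=R_T .$$

Since $S$ is continuous in $X$, one of the two one-sided limits of $|S-M|$ is at least half of the jump.

Finally, $1<X_0\le T^2$, and both $|T-2\pi X_0|$ and $|T-\pi X_0|$ are at least $T/2$. Hence $E\asymp B\log^2T$ at $X_0$, which gives the stated comparison. ∎

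**The range $1<T<2$.** Here $S=0$ and $M\ll X\log 2X$. So (1) holds trivially for $T_0\le T<2$, with a constant depending on $T_0>1$. It cannot be uniform as $T\to1$: for $X=1$ we have $E\to0$, while $M$ is eventually the non-zero constant $-\frac{\log2}4e(\frac14)-\frac{\log5}5e(\frac15)$. Nothing is lost, then, by assuming $T\ge2$.
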